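# ADAPTIVE BAYESIAN ESTIMATION USING A GAUSSIAN RANDOM FIELD WITH NONPARAMETRIC COVARIANCE

Claude

*Autonomous unpublished manuscript*

We study Gaussian process priors in which the covariance function itself is learned from the data. Given a $D$-parameter Lipschitz family of kernels, we construct a single prior and compare it with all Gaussian priors whose covariance is a mixture, of polynomial size, of kernels in the family. Examples are the stationary covariances, process convolutions with variable bandwidth, and the kernels of wide neural networks. We prove an oracle inequality for the posterior in density estimation, regression and classification, valid for every true function and every design. (For kernels of infinite rank the likelihood is tempered.) Learning the covariance costs $D\log n$ per effective dimension of the best kernel, and no estimator can do with less in general. The proof rests on a pointwise domination of a Gaussian density by a Poisson mixture of sparse ones.

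**1. Introduction.** The performance of a Gaussian process prior is governed by the fit between its covariance and the unknown function. The fit is measured by the prior mass of small balls around this function, which gives both upper and lower bounds on the rate of posterior contraction [24, 5]. As the function is unknown, a good covariance has to be learned. Van der Vaart and van Zanten [25] showed that a random bandwidth suffices to adapt to smoothness. Other hyperpriors, each with its own analysis, were later designed for anisotropy [4], sparse additive structure [30] and covariates of low intrinsic dimension [29, 23]. A general theory for hyperparameter sets of small entropy is given in [20].

In applications one often goes much further and learns, for instance, the entire spectral measure [15, 27, 11]. This raises the question of which the preceding results are special cases. Can one prior do as well as the best of *all* stationary Gaussian priors, or the best in another infinite-dimensional class, if "best" is decided separately for each true function and each design? In this paper we show that it can, and we determine the price.

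Let $T$ be a standard Borel space and $(\theta,t)\mapsto\Phi_\theta(t)$ a measurable map from $\mathbb R^D\times T$ to $\ell_2$ such that, for some $b\ge1$ and $|\cdot|$ the maximum norm,

$$\|\Phi_\theta(t)\|\le 1,\qquad \|\Phi_\theta(t)-\Phi_{\theta'}(t)\|\le b|\theta-\theta'|.\tag{1.1}$$

This defines a family of kernels $k_\theta(s,t)=\langle\Phi_\theta(s),\Phi_\theta(t)\rangle$. We say that it has *low rank* if $\Phi$ takes its values in $\mathbb R^{2D}$. For a finite measure $\mu$ on $\mathbb R^D$ let $W^\mu$ be the centered Gaussian field with covariance $\int k_\theta\,d\mu(\theta)$. These covariances form the *cone* of the family. In the first three of the following examples $T=[0,1]^d$ and the rank is low.

- *Waves.* For $\Phi_\theta(t)=(\cos\langle\theta,t\rangle,\sin\langle\theta,t\rangle)$ we have $D=b=d$. By Bochner's theorem the cone consists of all continuous stationary covariances on $\mathbb R^d$.
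- *Wave packets.* Multiply the waves by $\exp(-\|Jt-u\|^2)$, and add the matrix $J$ and the vector $u$ to the parameter. The cone now also contains the convolutions of white noise with a Gaussian window whose amplitude, width and orientation vary with location.
- *Neurons.* Let $\Phi_\theta(t)$ be a bounded Lipschitz function of an affine form in $t$ with coefficients $\theta$. The cone consists of the kernels of infinitely wide networks with one hidden layer [19], for every distribution of the weights.
- *Lists.* Any sequence of measurable feature maps $\Phi_1,\Phi_2,\ldots$ bounded by one satisfies (1.1) after linear interpolation, with $D=1$ and $b=2$. The cone contains all summable nonnegative combinations of their kernels, as in multiple kernel learning.

Our prior $\Pi$ is the law of

$$t\mapsto\sum_{j=1}^M\tau_j\langle\Phi_{\theta_j}(t),Z_j\rangle .\tag{1.2}$$

All variables are independent. The $Z_j$ are standard normal sequences, and $P(M=m)\propto(m!)^{-D}$ for $m\ge0$. The $\tau_j$ have density $(6D-1)(1+\tau)^{-6D}$ on $(0,\infty)$, and the coordinates of the $\theta_j$ have density $(1+|x|)^{-3}$. Thus $\Pi$ is the law of $W^\mu$ for the random measure $\mu=\sum_j\tau_j^2\delta_{\theta_j}$. It depends on neither the sample size nor the design.

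The main result says that $\Pi$ attains with $n$ observations the rate that the best Gaussian prior in the cone is guaranteed by its prior mass with $n/(D\log n)$ observations. There is no smoothness condition on the true function, no condition on the design, and no incoherence condition on the kernels. The proof rests on Theorem 3.2, which replaces an integral of covariances by a random finite sum. The number of terms is of the order of the effective dimension of the integral, however diffuse the mixing measure is.

Priors similar to (1.2) are in use [1, 28], and rates over smoothness classes were obtained for some of them in [18]. Results that compare with a class of kernels come mostly from learning theory. The bounds in [6] cover convex hulls of kernels, but give excess risks of order $n^{-1/2}$. Faster rates for dense combinations were obtained in [13, 21] under uncorrelatedness or incoherence. Closest to our work is Suzuki [22], who uses a sparse sum of Gaussian processes and needs no such condition. His bound is a sum over the active kernels, and the bound of [17] for spectral mixtures likewise grows with the number of components. Our bound involves only the combined kernel, which is what allows a continuum of overlapping components.

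Sampling features by their leverage scores is taken from [3, 2], and sparse approximation of sums of positive matrices is studied in [7]. The change of measure in our proof is the regularized determinantal process of Dereziński [8] (see also [9]). We apply it to kernels of arbitrary rank by viewing them as covariances of random vectors, in the spirit of [16].

Section 2 contains the statistical results and Section 3 the two abstract theorems behind them. Proofs are given in Sections 4–6. We take the error variance in regression to be known, and we do not address computation.

1.1. *Notation.* The norm of $L_2(G)$ is $\|\cdot\|_G$. For operators, $A\preceq A'$ means that $A'-A$ is nonnegative, and $\det$ is the Fredholm determinant. The letters $C$ and $c$ denote positive constants that may change from line to line. As in [25], $C^\alpha$ is the Hölder space, and $\mathcal A^{\gamma,r}(\mathbb R^d)$ is the set of functions with $\int e^{\gamma\|\lambda\|^r}|\hat f(\lambda)|^2d\lambda<\infty$.

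**2. Main results.** Each of the settings below comes with a probability measure $G$ on $T$ and a true parameter $w_0\in L_2(G)$. For a prior $Q$ and real $n>0$ define

$$\psi_Q(n)=-\log\int e^{-n\|w-w_0\|_G^2/2}\,dQ(w).$$

This is a smoothed form of the concentration function of [24]. For every $\eta>0$,

$$\psi_Q(n)\le n\eta^2/2-\log Q(\|w-w_0\|_G\le\eta).\tag{2.1}$$

If $Q$ is the law of $W^\mu$, with covariance operator $K_\mu$ on $L_2(G)$, we write $\psi_\mu$. A Gaussian integral gives

$$\psi_\mu(n)=\tfrac12\log\det(I+nK_\mu)+\tfrac n2\langle w_0,(I+nK_\mu)^{-1}w_0\rangle.\tag{2.2}$$

The *effective dimension* is $N_\mu(n)=\operatorname{tr}\big(nK_\mu(I+nK_\mu)^{-1}\big)$. It is at most $2\psi_\mu(n)$, because $x/(1+x)\le\log(1+x)$.

Fix a number $a\ge1$, which may be arbitrarily large and is not used by the prior. We assume throughout that $n\ge3$ and that $b$, $D$ and $\|w_0\|_G$ are at most $n^a$. The competitors are the measures of polynomial size,

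$$\mathcal M_n=\Big\{\mu:\int(1+|\theta|)^{1/a}\,d\mu(\theta)\le n^a\Big\}.$$

For waves and suitable $a$ this admits any Hölder continuous stationary kernel, with amplitude and bandwidths rescaled by powers of $n$. The *oracle rate* $\varepsilon_n$ is defined by

$$n\varepsilon_n^2=\inf_{\mu\in\mathcal M_n}\Big[\psi_\mu(n)+\big(1+N_\mu(n)\big)D\log n\Big].\tag{2.3}$$

To interpret it, put $n'=n/(D\log n)$. By (2.2) the measure $\tilde\mu=(n'/n)\mu$ satisfies $\psi_{\tilde\mu}(n)\le(n/n')\psi_\mu(n')$ and $N_{\tilde\mu}(n)=N_\mu(n')$. Therefore

$$n'\varepsilon_n^2\le1+3\psi_\mu(n'),\qquad\mu\in\mathcal M_n.\tag{2.4}$$

In particular, $\varepsilon_n\le3\eta$ whenever $n'\eta^2\ge1$ and some $\mu\in\mathcal M_n$ satisfies the usual prior mass condition $P(\|W^\mu-w_0\|_G\le\eta)\ge e^{-n'\eta^2}$. Every such bound for a Gaussian prior in the cone, including those in the uniform norm, thus yields a bound on $\varepsilon_n$.

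We also need the slightly larger rate given by

$$\bar\varepsilon_n^2=\varepsilon_n^2\Big(1+\frac{\log n}{\log(2+n\varepsilon_n^2/D)}\Big).$$

It is increasing in $\varepsilon_n$ and at most $C\varepsilon_n\sqrt{\log n}$. A bound $\varepsilon_n\le\eta_n$ with $n\eta_n^2/D\ge n^c$ carries over to $\bar\varepsilon_n$ up to a constant, so the distinction matters only for nearly parametric rates.

Let $p_w$ be the joint density of the data $X^{(n)}$, and let $E_0$ be expectation under $w_0$. We measure the loss by

$$R_n(w)=-\frac1n\log\int\sqrt{p_w\,p_{w_0}}.$$

For i.i.d. data $R_n(w)\ge h^2(w,w_0)/2$, where $h$ is the Hellinger distance for one observation. We write $\Pi(\cdot|X^{(n)})$ for the posterior. The tempered posterior $\Pi_\rho(\cdot|X^{(n)})$ is obtained by raising the likelihood to a power $\rho\in(0,1)$.

2.1. *Density estimation.* Let $X_1,\ldots,X_n$ be a sample from a positive density $f_0$ relative to a known probability measure $G$. We model it as $\Psi(w)/\int\Psi(w)\,dG$, where $\Psi(x)=e^x$ for $x\le0$ and $\Psi(x)=1+x$ for $x>0$. The linear continuation of the exponential link allows us to work in $L_2(G)$. Write $f_0=B\Psi(w_0)$ for a constant $B\ge1$. If $f_0$ is bounded, one may take $B=\|f_0\|_\infty$ and $w_0=\log(f_0/B)$.

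THEOREM 2.1. *The following hold for every $x\ge1$.*

- *If the family has low rank, then, with $C$ depending only on $a$ and $B$,*
$$E_0\,\Pi\big(w:R_n(w)>Cx\bar\varepsilon_n^2\,\big|\,X^{(n)}\big)\le3/x.$$
- *For every family and every $\rho\in(0,1)$, with $C$ depending only on $a$, $B$ and $\rho$,*
$$E_0\,\Pi_\rho\big(w:R_n(w)>Cx\varepsilon_n^2\,\big|\,X^{(n)}\big)\le3/x.$$

The bounds are nonasymptotic. The family, the dimension, $G$ and $w_0$ may all vary with $n$.

2.2. *Regression.* Let $Y_i=w_0(t_i)+e_i$, with independent $N(0,\sigma^2)$ errors. The points $t_i$ are either fixed, with empirical distribution $G$, or a sample from an unknown distribution $G$, independent of the errors.

THEOREM 2.2. *For both types of design the two bounds of Theorem 2.1 hold, with $B=1\vee\sigma^{-2}$.*

In this setting the comparison also holds for each individual data set. Let $p_\Pi(y)$ and $p_\mu(y)$ be the marginal densities of $(Y_1,\ldots,Y_n)$ given the design, under $\Pi$ and $W^\mu$, for $\sigma=1$.

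THEOREM 2.3. *There is a universal constant $C$ such that, for every family, every fixed design, every $y\in[-n^a,n^a]^n$ and every $\mu\in\mathcal M_n$,*

$$\log\frac{p_\mu(y)}{p_\Pi(y)}\le Ca^2\big(1+N_\mu(n)\big)D\log n.$$

The left side is the cumulative logarithmic regret of the predictive densities of $\Pi$ relative to those of $W^\mu$. The bound therefore covers sequentially chosen designs, misspecified models and kernels chosen in hindsight. It requires neither low rank nor tempering.

2.3. *Classification.* Let $(X_i,Y_i)$ be i.i.d., where $X_i$ has an unknown distribution $G$, the labels $Y_i$ are binary, and $P(Y_i=1|X_i)=\Psi(w_0(X_i))$. Here $\Psi$ is the logistic or the probit link.

THEOREM 2.4. *In binary regression the two bounds of Theorem 2.1 hold, with $B=1$.*

2.4. *Optimality.* The oracle in (2.3) is judged by its prior mass, which is usually regarded as only a sufficient condition for contraction. The next theorem compares with the rate that a competing hierarchical prior actually attains.

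THEOREM 2.5. *Consider one of the i.i.d. settings, with the family, $G$ and $w_0$ fixed. Let $Q$ be a fixed prior that draws $\mu$ from an arbitrary hyperprior and then $w$ from the law of $W^\mu$. Let $\eta_n$ be a multiple of $n^{-\beta}(\log n)^\gamma$, with $0<\beta<1/2$. If*

$$Q\big(\mu\in\mathcal M_n,\ \|w-w_0\|_G\le\eta_n\,\big|\,X^{(n)}\big)\to1$$

*in probability, then $\bar\varepsilon_n=O(\eta_n(\log n)^\beta)$.*

The requirement $\mu\in\mathcal M_n$ can be dropped if $Q(\mu\notin\mathcal M_n)\le e^{-n}$ for large $n$. This holds with $a=2$ for the prior of [25], viewed in the cone of waves.

The factor $D\log n$ in (2.3) cannot be replaced by one of smaller order, for any method.

THEOREM 2.6. *Consider waves and random design regression, with $G$ uniform on $[0,1]^d$, $\sigma=1$ and $a=2$. Let $n\ge16$, and let $m\ge1$ be an integer with $m^2d\log n\le n$. There is a finite set $\mathcal W$ of functions bounded by one with the following properties.*

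- *For each $w_0\in\mathcal W$ some $\mu\in\mathcal M_n$ has $N_\mu(n)\le2m$ and $\psi_\mu(n)\le m+m\log(d\log n)$.*
- *For a universal $c>0$ and every estimator $\hat w$,*
$$\max_{w_0\in\mathcal W}P_0\Big(R_n(\hat w)\ge c\,\frac{md\log n}{n}\Big)\ge\frac13.$$

2.5. *Examples.* Rates over particular classes follow by inserting one convenient kernel in (2.3).

COROLLARY 2.7. *Take waves or wave packets, with $d$ fixed and $a$ sufficiently large. Let $G$ be any distribution concentrated on a given set $T_0\subset[0,1]^d$.*

- *Let $w_0=\sum_{i=1}^pf_i\circ L_i$, for linear maps $L_i:\mathbb R^d\to\mathbb R^{q_i}$ and $f_i\in C^{\alpha_i}(\mathbb R^{q_i})$. Suppose that $L_iT_0$ can be covered by $O(u^{\kappa_i})$ balls of radius $1/u$ as $u\to\infty$, where $\kappa_i>0$. Then*
$$\bar\varepsilon_n=O\Big(\max_i\,(\log n/n)^{\alpha_i/(2\alpha_i+\kappa_i)}\Big).$$
- *Let $w_0$ be a constant plus the restriction of an element of $\mathcal A^{\gamma,r}(\mathbb R^d)$. Then $n\varepsilon_n^2=O\big((\log n)^{1+d\max(1,1/r)}\big)$.*

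So one fixed prior, with its ordinary posterior, adapts simultaneously to smoothness, relevant variables, unknown projections, additivity and intrinsic dimension. In [29, 23] the bandwidth prior either involves the intrinsic dimension or is estimated from the design. For the two smoothness scales of [25], the corollary gives smaller powers of the logarithm than were obtained there.

**3. Mixtures of covariances.** The upper bounds of Section 2 have a common source, which does not refer to a statistical model.

THEOREM 3.1. *There is a universal constant $C$ such that, for every family (1.1), every $G$ and $w_0$ as in Section 2, and every $\mu\in\mathcal M_n$,*

$$\psi_\Pi(n)\le\psi_\mu(n)+Ca^2\big(1+N_\mu(n)\big)D\log n.$$

The difficulty is that $\mu$ is arbitrary. A discretization of $\mu$ at the resolution of the data can have $n^{cD}$ atoms, and the prior mass of a neighborhood of it is far too small. We show instead that a covariance with about $N_\mu(n)$ atoms is nearly as good.

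Let $H$ be a separable Hilbert space and $\mu$ a finite measure on a standard Borel space. Let $\theta\mapsto A_\theta$ be a measurable family of nonnegative operators on $H$ with $\int\operatorname{tr}A_\theta\,d\mu<\infty$. Set

$$A=\int A_\theta\,d\mu(\theta),\qquad \ell(\theta)=\operatorname{tr}\big((I+A)^{-1}A_\theta\big),\qquad N=\int\ell\,d\mu=\operatorname{tr}\big(A(I+A)^{-1}\big).$$

Note that $\ell(\theta)=0$ only if $A_\theta=0$. Let $\theta_1,\ldots,\theta_m$ be the points of a Poisson process with intensity $\ell\,d\mu$, and define

$$A'=3\sum_{j=1}^m\frac{A_{\theta_j}}{\ell(\theta_j)},\qquad F_y(A)=\tfrac12\log\det(I+A)+\tfrac12\langle y,(I+A)^{-1}y\rangle.$$

THEOREM 3.2. *For every $y\in H$,*

$$e^{-F_y(A)}\le e^{8N}\,Ee^{-F_y(A')}.$$

In finite dimension this says that the centered normal density with covariance $I+A$ is everywhere at most $e^{8N}$ times the mixture of those with covariance $I+A'$. The expected number of terms in $A'$ is $N$. The dimension of $H$ and the ranks of the $A_\theta$ play no role.

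**4. Auxiliary results.** We use the Mecke formula ([14], Theorem 4.4). For a Poisson process $\xi$ with finite intensity $\nu$ and $f\ge0$, the expected sum of $f(x_1,\ldots,x_r,\xi)$ over ordered $r$-tuples of points with distinct labels is $\int Ef(x_1,\ldots,x_r,\xi+\sum_i\delta_{x_i})\,d\nu^r$.

The first lemma is a Hilbert space version of a formula from [8].

LEMMA 4.1. *Let $g_1,\ldots,g_m$ be a Poisson process on $H$ with finite intensity $\nu$, and suppose that $A=\int g\otimes g\,d\nu$ has finite trace. Let $S=\sum_jg_j\otimes g_j$. Then, for every nonnegative trace class operator $\Gamma$,*

$$E\det(I+\Gamma+S)=\det(I+\Gamma+A).$$

PROOF. Replacing $g$ by $(I+\Gamma)^{-1/2}g$ reduces the claim to $\Gamma=0$. Now $\det(I+S)$ is the sum of all principal minors of the Gram matrix of the $g_j$. By the Mecke formula its expectation is

$$\sum_{r\ge0}\frac1{r!}\int\det\big(\langle g_i,g_j\rangle\big)_{i,j\le r}\,d\nu^r.$$

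Let $(e_l)$ be an orthonormal eigenbasis of $A$, with eigenvalues $\alpha_l$. By the Cauchy–Binet formula the integrand is the sum over $l_1<\cdots<l_r$ of the squared determinants of $(\langle g_i,e_{l_j}\rangle)_{i,j\le r}$. The functions $g\mapsto\langle g,e_l\rangle$ are orthogonal in $L_2(\nu)$, with squared norms $\alpha_l$. Hence each squared determinant integrates to $r!\,\alpha_{l_1}\cdots\alpha_{l_r}$, and the total is $\prod_l(1+\alpha_l)$. □

The next lemma is the main step. A typical realization of the Poisson process of Section 3 may miss important directions of $A$. Weighting by a determinant repairs this at a cost of order $N$.

LEMMA 4.2. *The Poisson process of Section 3 can be realized on a probability space, with measure $P$, that carries an equivalent probability measure $\tilde P$ with the following properties.*

(i) *$\tilde E\sum_jf(\theta_j)=2\int f\ell\,d\mu$ for every measurable $f\ge0$, and $\tilde E\,m(m-1)\le4N^2$.*

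(ii) *$\tilde EF_y(A')\le F_y(A)+5N/2$ for every $y\in H$.*

(iii) *$\tilde E\log(d\tilde P/dP)\le5N$.*

PROOF. Under $P$ let $m$ be Poisson with mean $N$, and let the $\theta_j$ be i.i.d. from $\ell\,d\mu/N$. (The case $N=0$ is trivial.) Mark each point independently with a centered Gaussian vector $g_j$ with covariance $A_{\theta_j}/\ell(\theta_j)$. The pairs form a Poisson process. Its intensity $\nu$ has total mass $N$ and satisfies $\int g\otimes g\,d\nu=A$. By Lemma 4.1 we can define a probability measure by

$$\frac{d\tilde P}{dP}=\frac{\det(I+S)}{\det(I+A)},\qquad S=\sum_jg_j\otimes g_j.$$

We shall use the rank-one identity

$$\det(I+\Gamma+g\otimes g)=\det(I+\Gamma)\big(1+\langle g,(I+\Gamma)^{-1}g\rangle\big).\tag{4.1}$$

Put $q(g)=\langle g,(I+A)^{-1}g\rangle$. The Mecke formula, Lemma 4.1 with $\Gamma=g\otimes g$, and (4.1) give

$$\tilde E\sum_jf(\theta_j)=\int f(\theta)\big(1+q(g)\big)\,d\nu(\theta,g).$$

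Given $\theta$, the mean of $q(g)$ is one, by the definition of $\ell$. This proves the first part of (i). For pairs of points the same argument produces the factor $\det(I+A+g\otimes g+g'\otimes g')/\det(I+A)$. Two applications of (4.1) bound this by $(1+q(g))(1+q(g'))$, which proves the second part.

Next we show that, for every $x\in H$,

$$\tilde E\big(\langle x,Sx\rangle\,\big|\,m,\theta_1,\ldots,\theta_m\big)\le\langle x,A'x\rangle.\tag{4.2}$$

Condition in addition on all marks except $g_j$. By (4.1) the conditional law of $g_j$ under $\tilde P$ has a density proportional to $1+\|Ug\|^2$ relative to its Gaussian law, where $U=(I+\sum_{i\ne j}g_i\otimes g_i)^{-1/2}$. Centered jointly normal variables satisfy $EX^2Y^2\le3\,EX^2\,EY^2$. Expanding $\|Ug\|^2$ in a basis, we obtain under the Gaussian law

$$E\langle x,g\rangle^2(1+\|Ug\|^2)\le3\,E\langle x,g\rangle^2\,E(1+\|Ug\|^2).$$

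The conditional mean of $\langle x,g_j\rangle^2$ is therefore at most $3\langle x,A_{\theta_j}x\rangle/\ell(\theta_j)$. Summing over $j$ gives (4.2).

By (4.1) and Lemma 4.1 with $\Gamma=y\otimes y$,

$$\tilde E\langle y,(I+S)^{-1}y\rangle=\frac{E\det(I+S+y\otimes y)-E\det(I+S)}{\det(I+A)}=q(y).$$

We have $\langle y,(I+\Gamma)^{-1}y\rangle=\sup_x[2\langle x,y\rangle-\langle x,(I+\Gamma)x\rangle]$, where $x$ may be restricted to a countable dense set. Applying this to $A'$ and $S$, and using (4.2), we see that $\langle y,(I+A')^{-1}y\rangle$ is at most the conditional mean of $\langle y,(I+S)^{-1}y\rangle$. Consequently

$$\tilde E\langle y,(I+A')^{-1}y\rangle\le\langle y,(I+A)^{-1}y\rangle.\tag{4.3}$$

Finally, $\tilde EA'=6A$ by (i), and hence $\tilde ES\preceq6A$ by (4.2). Concavity of the log determinant gives, for nonnegative trace class $\Gamma$,

$$\log\det(I+\Gamma)-\log\det(I+A)\le\operatorname{tr}\big((I+A)^{-1}(\Gamma-A)\big).$$

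For both $\Gamma=A'$ and $\Gamma=S$ the right side has $\tilde P$-mean at most $5N$. The first choice, together with (4.3), yields (ii). The second yields (iii). □

We now compare $\Pi$ with a Gaussian prior whose mixing measure has finitely many atoms.

LEMMA 4.3. *Let $\mu'=\sum_{j=1}^m\tau_j^2\delta_{\theta_j}$ with $\tau_j>0$, and let $0<\eta\le1$. Then, for a universal constant $C$,*

$$\psi_\Pi(n)\le(1+2\eta)\psi_{\mu'}(n)+2+CD\sum_{j=1}^m\log\frac{2bnm(1+\tau_j)(1+|\theta_j|)}{\eta}.$$

PROOF. We have $P(M=m)\ge e^{-1}(m!)^{-D}$, which settles the case $m=0$. Otherwise put $\zeta=\eta/(2\sqrt{nm})$. Consider the event that $M=m$ and that the hyperparameters $(\tau_j',\theta_j')$ of (1.2) satisfy

$$\tau_j\le\tau_j'\le\tau_j+\zeta,\qquad|\theta_j'-\theta_j|\le\frac{\zeta}{b(1+\tau_j)},\qquad j\le m.$$

Its probability is at least

$$e^{-1}m^{-Dm}\prod_{j=1}^m\frac{\zeta}{(2+\tau_j)^{6D}}\Big(\frac{\zeta}{b(1+\tau_j)(2+|\theta_j|)^3}\Big)^D.$$

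It therefore suffices to show that on this event $\mu''=\sum_j(\tau_j')^2\delta_{\theta_j'}$ satisfies $\psi_{\mu''}(n)\le(1+2\eta)\psi_{\mu'}(n)+\eta$.

Define $U:\ell_2^m\to L_2(G)$ by $Uz=\sqrt n\sum_j\tau_j\langle\Phi_{\theta_j},z_j\rangle$, and define $V$ in the same way from $(\tau_j',\theta_j')$. Then $UU^*=nK_{\mu'}$ and $VV^*=nK_{\mu''}$. By (1.1), $\|\tau_j'\Phi_{\theta_j'}(t)-\tau_j\Phi_{\theta_j}(t)\|\le2\zeta$, so $V-U$ has Hilbert–Schmidt norm at most $\eta$. The operator $\Gamma=(1+1/\eta)(V-U)(V-U)^*$ thus has trace at most $2\eta$, and

$$VV^*\preceq(1+\eta)UU^*+\Gamma,\qquad UU^*\preceq(1+\eta)VV^*+\Gamma.$$

The first inequality gives $\log\det(I+VV^*)\le(1+\eta)\log\det(I+UU^*)+2\eta$. The second gives $(I+VV^*)^{-1}\preceq(1+2\eta)(I+UU^*)^{-1}$. Insert both in (2.2). □

The following lemma takes the place of an entropy bound. It is the only place where low rank is used.

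LEMMA 4.4. *Let the family have low rank, let $m\ge1$, and put $c_j=\tau_jZ_j\in\mathbb R^{2D}$. The space of parameters $(\theta_j,c_j)_{j\le m}$ has a countable partition into sets $\Omega_i$, on each of which the function (1.2) varies by at most $1/n$ in the uniform norm, such that*

$$\sum_i\sqrt{P(\Omega_i|M=m)}\le(2bDnm)^{CDm}.$$

PROOF. The sum factorizes over product partitions. It therefore suffices to treat a single term $\langle\Phi_\theta,c\rangle$, with variation at most $1/(nm)$ and bound $(2bDnm)^{CD}$.

We have $E(1+\tau)^{4D}\le5$ and $E(1+\|Z\|)^{4D}\le(CD)^{2D}$. By Markov's inequality the shell $\{2^{l-1}\le1+\|c\|<2^l\}$, for $l\ge1$, has probability at most $(CD)^{2D}2^{-4Dl}$. Split it into at most $(C2^lnm)^{2D}$ sets of diameter at most $1/(2nm)$. By the Cauchy–Schwarz inequality the square roots of their probabilities sum to at most $(CDnm)^D2^{-Dl}$.

For $c$ in this shell, split the range of $\theta$ into grid cubes of side $\delta=2^{-l}/(2bnm)$. By (1.1) the product sets have the required variation. The square roots of the probabilities of the cubes sum to at most

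$$\Big(2\sqrt\delta\sum_{i\ge0}(1+i\delta)^{-3/2}\Big)^D\le(6/\sqrt\delta)^D.$$

The product of the two bounds is at most $(2bDnm)^{CD}2^{-Dl/2}$, which we sum over $l$. □

The last lemma is used only for the examples. The bound on $N_\mu$ in its proof is standard (see, e.g., [12]).

LEMMA 4.5. *Let $\mu\in\mathcal M_n$, let $f$ belong to the reproducing kernel Hilbert space $\mathbb H^\mu$ of $W^\mu$, and let $V$ be a finite-dimensional subspace of $L_2(G)$. Then*

$$n\varepsilon_n^2\le n\|f-w_0\|_G^2+\|f\|_{\mathbb H^\mu}^2+Ca\big(1+\dim V+nE\operatorname{dist}^2(W^\mu,V)\big)D\log n.$$

PROOF. The quantity $n\langle w_0,(I+nK_\mu)^{-1}w_0\rangle$ is the minimum over $f$ of the sum of the first two terms. The eigenvalues $x$ of $nK_\mu$ are at most $n^{1+a}$, and $\log(1+x)\le(1+\log(1+x))\,x/(1+x)$. Hence the log determinant in (2.2) is at most $CaN_\mu(n)\log n$. Finally, the operator whose trace is $N_\mu(n)$ is bounded by both $I$ and $nK_\mu$. Use the first bound on $V$ and the second on its orthogonal complement. □

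**5. Proofs of Theorems 3.1 and 3.2.** Theorem 3.2 follows from Jensen's inequality and Lemma 4.2(ii) and (iii):

$$Ee^{-F_y(A')}=\tilde E\exp\Big(-F_y(A')-\log\frac{d\tilde P}{dP}\Big)\ge e^{-F_y(A)-15N/2}.$$

For Theorem 3.1 take $H=L_2(G)$, $A_\theta=nK_{\delta_\theta}$ and $y=\sqrt n\,w_0$. Then $F_y(A)=\psi_\mu(n)$ and $N=N_\mu(n)$. Moreover $F_y(A')=\psi_{\mu'}(n)$, for $\mu'=\sum_j\tau_j^2\delta_{\theta_j}$ and $\tau_j^2=3/\ell(\theta_j)$. With $\Lambda=n^a\ge3$ we have

$$\ell\le\Lambda,\qquad\mu(\mathbb R^D)\le\Lambda,\qquad N\le\Lambda^2,\qquad\psi_\mu(n)\le\Lambda^3.$$

Apply Lemma 4.3 to $\mu'$ with $\eta=\Lambda^{-3}$, and take the expectation under $\tilde P$. By Lemma 4.2(ii),

$$(1+2\eta)\tilde E\psi_{\mu'}(n)\le\psi_\mu(n)+5N/2+7.$$

For the sum of logarithms we use Lemma 4.2(i) and the inequality $\log x\le2\log\Lambda+x/\Lambda^2$. These give

$$\begin{aligned}
\tilde E\,m\log(2bn/\eta)&\le12N\log\Lambda,\\
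\tilde E\,m\log m&\le4N\log\Lambda+(4N^2+2N)/\Lambda^2\le4N\log\Lambda+4N+2,\\
\tilde E\sum_j\log(1+\tau_j)&\le4N\log\Lambda+2\Lambda^{-2}\int(\ell+\sqrt{3\ell})\,d\mu\le4N\log\Lambda+4,\\
\frac1a\tilde E\sum_j\log(1+|\theta_j|)&\le4N\log\Lambda+2\Lambda^{-2}\int\ell\,(1+|\theta|)^{1/a}d\mu\le4N\log\Lambda+2.
\end{aligned}$$

Together the terms add at most $CDa(1+N)\log\Lambda$ to $\psi_\mu(n)$. Since $\log\Lambda=a\log n$, this is the assertion. □

**6. Proofs of the statistical results.**

6.1. *Proof of Theorems 2.1–2.4.* For Theorem 2.3, apply Theorem 3.1 on the index set $\{1,\ldots,n\}$, with features $i\mapsto\Phi_\theta(t_i)$, uniform $G$ and $w_0(i)=y_i$. The two marginal densities are then $(2\pi)^{-n/2}e^{-\psi_\Pi(n)}$ and $(2\pi)^{-n/2}e^{-\psi_\mu(n)}$.

The other three theorems use only two properties of the model. With KL the Kullback–Leibler divergence, these are

$$\mathrm{KL}(p_{w_0},p_w)\le\tfrac12Bn\|w-w_0\|_G^2,\tag{6.1}$$

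$$\int p_w^2/p_v\le e^{2B}\qquad\text{if }\|w-v\|_\infty\le1/n.\tag{6.2}$$

In regression both are direct computations. They pass to the probit model, since a probit observation is a function of a normal one. In the logistic model the log likelihood of an observation has first derivative in $w(X_i)$ bounded by $1$ and second derivative bounded by $1/4$, which gives both properties.

In density estimation both $\Psi$ and $\log\Psi$ are 1-Lipschitz. Hence $p_w/p_v\le e^2$ in (6.2). By $\log x\le x-1$, the divergence for one observation is at most

$$B\int\Big[\Psi(w_0)\log\frac{\Psi(w_0)}{\Psi(w)}+\Psi(w)-\Psi(w_0)\Big]dG.$$

The integrand vanishes at $w=w_0$. Its derivative in $w$ is $(\Psi'/\Psi)(w)\,(\Psi(w)-\Psi(w_0))$, which is bounded in absolute value by $|w-w_0|$. This gives (6.1).

Write $L_w=p_w/p_{w_0}$. We claim that for every prior $Q$, every $\rho\in(0,1]$ and every $x\ge1$, the variable $Z=\int L_w^\rho\,dQ(w)$ satisfies

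$$P_0\big(Z<e^{-x(1+B\psi_Q(n))}\big)\le1/x.\tag{6.3}$$

Indeed, let $Q'$ have $Q$-density proportional to $\exp(-Bn\|w-w_0\|_G^2/2)$. By Jensen's inequality, $-\log Z\le\mathrm{KL}(Q',Q)-\rho\int\log L_w\,dQ'$. By (6.1) the mean of the right side is at most $\psi_Q(Bn)$, and $\psi_Q(Bn)\le B\psi_Q(n)$ by Jensen's inequality again. Also $E_0(\log Z)_+\le E_0Z\le1$. Markov's inequality applied to $(\log Z)_-$ now gives (6.3).

By Theorem 3.1, $1+B\psi_\Pi(n)\le C_1n\varepsilon_n^2$ for a constant $C_1\ge1$ depending on $a$ and $B$. Put $y=C_1xn\varepsilon_n^2$, so that $y\ge x\vee D$. For $Q=\Pi$, the event $\mathcal E=\{Z\ge e^{-y}\}$ has probability at least $1-1/x$.

For $\rho<1$ we argue as in [31]. Hölder's inequality gives $E_0L_w^\rho\le e^{-2\rho_*nR_n(w)}$, where $\rho_*=\rho\wedge(1-\rho)$. Therefore

$$E_0\,1_{\mathcal E}\,\Pi_\rho\big(nR_n>y/\rho_*\,\big|\,X^{(n)}\big)\le e^ye^{-2y}\le1/x.$$

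This proves the second assertion of the theorems.

For $\rho=1$ and low rank we use the square root device of [26]. Let $m_0$ be the smallest integer with $D\log(m_0!)\ge2y$. Then $m_0\le C(y/D)/\log(2+y/D)$. Since $P(M\ge m_0)\le(m_0!)^{-D}\le e^{-2y}$, we have $E_01_{\mathcal E}\Pi(M\ge m_0|X^{(n)})\le e^{-y}$. By Lemma 4.4 the set $\{M<m_0\}$ has a partition into cells $\Omega_i$ of uniform diameter at most $1/n$ with

$$\log\sum_i\sqrt{\Pi(\Omega_i)}\le CDm_0\log(2bDnm_0)\le C_2xn\bar\varepsilon_n^2.$$

Suppose that a cell $\Omega_i$ of positive prior mass contains a function $v$ with $nR_n(v)>z$. Let $\bar p$ be the average of $p_w$ under $\Pi(\cdot|\Omega_i)$. By convexity and (6.2), $\int\bar p^2/p_v\le e^{2B}$. Hölder's inequality gives

$$\int\sqrt{p_{w_0}\bar p}=\int\big(\sqrt{p_{w_0}p_v}\big)^{1/2}\,p_{w_0}^{1/4}\,\big(\bar p^2/p_v\big)^{1/4}\le e^{(B-z)/2}.$$

A probability is bounded by its square root, so

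$$E_0\,1_{\mathcal E}\,\Pi(\Omega_i|X^{(n)})\le e^{y/2}E_0\Big(\int_{\Omega_i}L_w\,d\Pi\Big)^{1/2}\le e^{(y+B-z)/2}\sqrt{\Pi(\Omega_i)}.$$

For $z=3y+B+2C_2xn\bar\varepsilon_n^2$ the sum over all such cells is at most $e^{-y}$. The expected posterior mass of $\{nR_n>z\}$ is therefore at most $1/x+2e^{-y}\le3/x$, and $z\le Cxn\bar\varepsilon_n^2$. □

6.2. *Proof of Theorem 2.5.* We first show that contraction forces a lower bound on the prior mass. Let $\Omega_n$ be the set of pairs $(\mu,w)$ in the statement. Its prior mass $q_n$ is positive for large $n$. At sample size $2n$, with $n$ large, each of the three inequalities

$$4q_{2n}\ge\int_{\Omega_{2n}}L_w\,dQ\ge\frac12\int L_w\,dQ\ge\frac12q_ne^{-4(1+Bn\eta_n^2)}$$

holds with probability at least $3/4$. The first is Markov's inequality, and the second follows from the assumption. The third is (6.3) for the prior $Q(\cdot|\Omega_n)$. The three hold simultaneously with positive probability, so the inequality between the nonrandom outer terms is true.

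We iterate it along $n_i=2^in_0$. Because $\beta<1/2$, the numbers $n_i\eta_{n_i}^2$ grow geometrically, and we obtain $q_{n_i}\ge\exp(-Cn_i\eta_{n_i}^2)$. As $q_{n_i}$ is an average over the hyperprior, some $\mu\in\mathcal M_{n_i}$ satisfies

$$P\big(\|W^\mu-w_0\|_G\le\eta_{n_i}\big)\ge\exp(-Cn_i\eta_{n_i}^2).$$

Given $n$, choose $i$ with $n_i\le n'<2n_i$. Then $\mu\in\mathcal M_n$, and (2.1) and (2.4) give $\varepsilon_n\le C\eta_{n_i}\le C\eta_n(\log n)^\beta$. Since $\beta<1/2$, this bound carries over to $\bar\varepsilon_n$.

For the remark following the theorem, note that contraction in $\|\cdot\|_G$ implies that every ball around $w_0$ has positive prior mass. Then $\psi_Q(n)=o(n)$ by (2.1). By (6.3), sets of prior mass at most $e^{-n}$ have vanishing posterior mass. □

6.3. *Proof of Theorem 2.6.* Put $v^2=d\log n/n$, so that $mv\le1$. For $j\le m$ let $z_j$ range over the $n^d$ points of $\{(j-1)n+1,\ldots,jn\}\times\{1,\ldots,n\}^{d-1}$. Let $\mathcal W$ consist of the functions

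$$w_z(t)=v\sum_{j=1}^m\cos(2\pi\langle z_j,t\rangle).$$

The measure $\mu=v^2\sum_j\delta_{2\pi z_j}$ belongs to $\mathcal M_n$. The operator $K_\mu$ is $v^2/2$ times a projection of rank $2m$, whose range contains $w_z$. For $w_0=w_z$, (2.2) gives $\psi_\mu(n)\le m\log(1+nv^2/2)+m/2$. This proves the first assertion.

Now let the $z_j$ be independent and uniform. The mutual information between $z$ and the data is at most the divergence from the model with zero regression function, which is $nmv^2/4=(m/4)\log n^d$. By independence this also bounds the sum over $j$ of the informations between $z_j$ and the data. Let $\hat z$ minimize $h(\hat w,w_z)$, and let $\Delta$ be the number of $j$ with $\hat z_j\ne z_j$. Fano's inequality, applied to each coordinate, gives

$$E\Delta\ge m-\frac m4-\frac{m\log2}{\log n^d}\ge\frac m2.$$

Hence $P(\Delta\ge m/4)\ge1/3$. For functions bounded by one,

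$$h^2(w,w')=2\int\big(1-e^{-(w-w')^2/8}\big)\,dG\ge c\|w-w'\|_G^2.$$

Therefore $4h^2(\hat w,w_z)\ge h^2(w_{\hat z},w_z)\ge cv^2\Delta$. The second assertion follows from $R_n\ge h^2/2$. □

6.4. *Proof of Corollary 2.7.* We apply Lemma 4.5 to stationary fields, which belong to both cones. A finite sum of functions is handled by adding the measures, the approximants and the subspaces. Thus we can treat the summands separately. For a constant we use a point mass at frequency zero.

Consider a term $f\circ L$, with parameters $\alpha$, $q$ and $\kappa$, and fix an integer $s>\alpha+q$. A Littlewood–Paley decomposition gives $f=\sum_{j\ge0}f^{(j)}$, where the derivatives of $f^{(j)}$ of order $l\le s$ are bounded by $C2^{j(l-\alpha)}$. We localize near the support of the design, an idea also used in [10]. Mollifying the indicator of the $2^{-j}$-neighborhood of $LT_0$ gives a function $\chi_j$ that equals one on $LT_0$. Its derivatives of order $l$ are bounded by $C2^{jl}$, and its support has volume at most $C2^{j(\kappa-q)}$.

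For $u=2^J$ put $g=\sum_{j\le J}\chi_jf^{(j)}$. Then $|g-f|\le Cu^{-\alpha}$ on $LT_0$, and the Sobolev norm satisfies $\|g\|_{H^s}^2\le Cu^{2s-2\alpha+\kappa-q}$.

Let $\tilde W$ be the stationary field on $\mathbb R^q$ with spectral density $v(1+\|\lambda\|^2)^{-s}$, for $v=u^{\kappa+2s-q}/n$. Let $\mu$ be the spectral measure of $t\mapsto\tilde W_{Lt}$. It belongs to $\mathcal M_n$ if $u\le n$ and $a$ is large, and

$$\|g\circ L\|_{\mathbb H^\mu}^2\le C\|g\|_{H^s}^2/v\le Cnu^{-2\alpha}.$$

Partition $LT_0$ into $O(u^\kappa)$ sets of diameter at most $2/u$. Let $V$ consist of the piecewise polynomials of degree less than $s$, composed with $L$. On each set a wave of frequency $\lambda$ is within $C\min(1,(\|\lambda\|/u)^s)$ of such a polynomial. Hence

$$nE\operatorname{dist}^2(W^\mu,V)\le Cnv\int\frac{\min(1,(\|\lambda\|/u)^{2s})}{(1+\|\lambda\|^2)^s}\,d\lambda\le Cnvu^{q-2s}=Cu^\kappa.$$

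The contribution of this term to the bound of Lemma 4.5 is at most $C(nu^{-2\alpha}+u^\kappa\log n)$. Choosing $u$ of the order $(n/\log n)^{1/(2\alpha+\kappa)}$ gives the stated rate for $\varepsilon_n$. It carries over to $\bar\varepsilon_n$, since $\kappa>0$.

For $w_0\in\mathcal A^{\gamma,r}(\mathbb R^d)$ let $\mu$ have density $e^{-\gamma\|\lambda\|^r}$. Then $w_0\in\mathbb H^\mu$, by Fourier inversion. The mass of $\mu$ outside the ball of radius $u=(C\log n)^{1/r}$ is at most $1/n$. For $\|\lambda\|\le u$ and $l=\lceil e^2\sqrt d\,u\vee\log n\rceil$, the wave $e^{i\langle\lambda,t\rangle}$ differs on the cube from its Taylor polynomial of degree $l-1$ by at most $(\sqrt d\,u)^l/l!\le1/n$. Lemma 4.5, with $f=w_0$ and $V$ the polynomials of degree less than $l$, gives $n\varepsilon_n^2\le Cl^d\log n$. □
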